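# The optimal finite-level $p$-adic criterion for the reduction of Abelian varieties

Claude

*Autonomous unpublished manuscript*

**Introduction**

In this paper we determine how much of the $p$-adic Tate module of an Abelian variety is needed to decide whether its reduction is semi-stable. Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$, uniformizer $\pi$ and absolute ramification index $e$. Coleman and Iovita [CI] proved that an Abelian variety $A/K$ has good reduction if and only if $T_p(A)$ is crystalline; for the semi-stable analogue see Breuil [Br1]. We replace $T_p(A)$ by $A[p^n]$ for a single $n$ depending only on $p$ and $e$. For $p\ge5$ we find exactly which $n$ will do.

There are two chapters. In Chapter I we turn a congruence modulo $p^n$ into an identity between maps of Breuil–Kisin modules, and we construct Galois operators on truncations of these modules. In Chapter II we combine the two to prove the criterion, and then show that it is sharp.

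Call a finite $G_K$-module *finite flat* if it is the generic fiber of a finite flat group scheme over $O_K$. Call it *torsion semi-stable* if it is a quotient of two stable lattices in a semi-stable representation with Hodge–Tate weights in $\{0,1\}$. Finite flat modules are torsion semi-stable [BBM, 3.1.1], and so is $B[p^n]$ for any semi-stable Abelian variety $B$. Put $d_n=p^n-p^{n-1}$ and consider the condition

$$
(*)\qquad\begin{cases}
p^n-p^{n-1}>6e&\text{if } p\equiv1 \pmod 3,\\
p^n-p^{n-2}>6e&\text{if } p\equiv2\pmod 3,\ p\ge5,\\
d_n>15e&\text{if } p=3,\\
d_n>40e&\text{if } p=2.
\end{cases}
$$

**Theorem A.** *Assume $(*)$, and let $A$ be an Abelian variety over $K$ of any dimension.*

i) *$A$ has semi-stable reduction if and only if $A[p^n]$ is torsion semi-stable.*

ii) *$A[p^n]$ is finite flat if and only if $A$ has semi-stable reduction and its monodromy pairing is divisible by $p^n$.*

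**Theorem B.** *Suppose $p\ge5$ and $(*)$ fails. Then one of the two curves $y^2=x^3+\pi^{\pm1}$, both of which have additive reduction, has finite flat $p^n$-torsion.*

So for $p\ge5$, and for every $K$ and $n$, condition $(*)$ is necessary and sufficient for the criterion. Over $\mathbf Q_p$, for instance, the least admissible $n$ is $1$ for $p\ge11$ and $2$ for $p=5,7$. For $p=2,3$ we have not found the exact threshold, although the bound on $n$ is best possible up to an additive constant (Remark 6.1). Letting $n$ grow in ii) gives back the theorem of [CI]; as we use later integral $p$-adic Hodge theory, this is not an independent proof. In section 7 we treat imperfect residue fields.

The question of a finite-level criterion is due to Katz. The published answers known to us depend on an extension $L/K$ over which $A$ acquires good or semi-stable reduction.

- Conrad [Co] showed that $n=1$ suffices for potentially good reduction when $e_L<p-1$.
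- Liu [L1], [L2] obtained constants for arbitrary $L$, in terms of $e_L$.
- Bondarko [Bo] gave criteria at the levels $s+v_p(e(L/K))+1$ (good reduction) and $2s+v_p(e(L/K))+1$ (semi-stable reduction), where $s=\lfloor\log_p(pe_L/(p-1))\rfloor$.

The degree $[L:K]$ is unbounded as $\dim A$ grows. For elliptic curves over $\mathbf Q_p$ and $n=1$, compare the computations of Kraus [Kr]. When $A$ is already known to be semi-stable, ii) is contained in work of Gunton [Gu]. Theorem A is the counterpart at $p$ of the prime-to-$p$ criteria of Raynaud and of Silverberg–Zarhin [SZ].

We borrow three ideas. The twist which removes monodromy is Raynaud's [R2]. The choice of interpolation nodes in section 4 follows Bhargava [Bh]. Bounding an annihilator in a Breuil–Kisin module by means of Frobenius is in the spirit of Vasiu–Zink [VZ].

## Chapter I. Operators attached to a congruence

In this chapter, and in sections 3 and 4, $k$ is algebraically closed and $W=W(k)$. Let $L/K$ be a Galois extension of degree $b$ with group $\Gamma$. Let $\varpi$ be a uniformizer of $L$, with $\varpi^b=\pi$ if $p\nmid b$, and let $E(u)$ be its Eisenstein polynomial, scaled so that $E(0)=p$.

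We embed $\mathfrak S=W[[u]]$ in $A_{\inf}=W(O^\flat)$ by $u\mapsto[\varpi^\flat]$, and normalize the valuation $v$ of $O^\flat$ by $v(\varpi^\flat)=1/b$. Fix $\mathfrak t\in A_{\inf}\smallsetminus pA_{\inf}$ with $\varphi(\mathfrak t)=E\mathfrak t$. The cyclotomic character $\varepsilon$ has Hodge–Tate weight $1$.

An *$L$-lattice* is a $G_K$-stable lattice in a representation with weights in $\{0,1\}$ which is crystalline over $L$.

### 1. Breuil–Kisin modules

(i) *Recollections*

An $L$-lattice $T$ is the Tate module of a $p$-divisible group $\mathcal G$ over $O_L$ [Ki, 2.2.6]. To it is attached, contravariantly, a finite free $\mathfrak S$-module $\mathfrak M(T)$ with a Frobenius $\varphi$. The linearization $\Phi:\varphi^*\mathfrak M(T)\to\mathfrak M(T)$ is injective with cokernel killed by $E$. Put $\Psi=E\Phi^{-1}$. We use two facts.

a) $\mathfrak M(T)\otimes A_{\inf}$ is, functorially and compatibly with $\varphi$, a submodule of $T^\vee\otimes A_{\inf}$ containing $\mathfrak t\,(T^\vee\otimes A_{\inf})$ [L2, Thm. 3.2.2].

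b) Let $S$ be the completed divided power envelope of $\mathfrak S\to O_L$, and let $\mathbb D$ be the contravariant Dieudonné crystal. There is a functorial, Frobenius-compatible isomorphism $\varphi^*\mathfrak M(T)\otimes S\cong\mathbb D(\mathcal G)(S)$. Under it, $\Psi(\mathfrak M(T))$ maps onto the Hodge filtration of $\mathbb D(\mathcal G)(O_L)$. This holds for all $p$ [KM, Thm. 2.12].

By a), any $\mathbf Z_p$-linear map $\gamma:T\to T'$ of $L$-lattices, equivariant or not, gives a map
$$\tilde\gamma=\mathfrak t\,\gamma^\vee:\ \mathfrak M(T')\otimes A_{\inf}\to\mathfrak M(T)\otimes A_{\inf}.$$
If $\gamma$ is equivariant, then $\tilde\gamma=\mathfrak t\gamma^*$, where $\gamma^*=\mathfrak M(\gamma)$.

(ii) *The Galois operators*

For $g\in\Gamma$ expand $g\varpi=\sum_{i\ge1}[a_i(g)]\varpi^i$ with $a_i(g)\in k$, and put $y_g=\sum[a_i(g)]u^i\in\mathfrak S$. Fix $w$ with $1\le w\le b$, and set
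$$R=\mathfrak S/u^w,\qquad M(T)=\mathfrak M(T)/u^w,\qquad D(T)=\mathfrak M(T)/u.$$
Then $R/p=O_L/\varpi^w$. The $W$-algebra automorphism $\tilde g:u\mapsto y_g$ of $R$ lifts the action of $g$ on $R/p$. These lifts need not form a group action.

**Lemma 1.1.** *Each $g\in\Gamma$ defines a $\tilde g$-semilinear automorphism $\tilde g$ of $M(T)$, functorial in $T$, with the following properties.*

1. *Modulo $u$ these give an action of $\Gamma$ on $D(T)$. It identifies $D(T)$ with a $\Gamma$-stable lattice in $\mathbb D(\mathcal G_k)(W)[1/p]=D_{\mathrm{cris},L}(T^\vee[1/p])$.*
2. *If $T$ is crystalline over $K$, then $M(T)$ has a basis fixed by every $\tilde g$.*
3. *If $p\nmid b$, the $\tilde g$ form an action of $\Gamma$ which commutes with $\varphi$.*

*Proof.* The ring $R$ is $p$-torsion free, and $E$ is $p$ times a unit in $R$. So $S\to R$ is a morphism of divided power thickenings over $O_L/p\to R/p$, and b) gives $\mathbb D(\mathcal G)(R)=\varphi^*\mathfrak M(T)/u^w$. Since $\Phi\Psi=E$, the map $\Psi$ stays injective modulo $u^w$. It identifies $M(T)$ with the preimage in $\mathbb D(\mathcal G)(R)$ of the Hodge filtration of $\mathbb D(\mathcal G)(R/p)$.

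By Tate's theorem, the action of $G_K$ on $T$ gives isomorphisms $g^*\mathcal G\cong\mathcal G$. By the crystal property, these give $\tilde g$-semilinear automorphisms of $\mathbb D(\mathcal G)(R)$ which preserve that preimage. This defines $\tilde g$, and (1) follows by reducing along $R\to W$.

In case (2), $\mathcal G$ comes from $O_K$, and $O_K\to R/p$ factors through $k$ because $w\le b$. So $M(T)=D(T)\otimes_WR$, with $\tilde g$ acting on the second factor.

In case (3), $y_g=[a_1(g)]u$. Hence the $\tilde g$ form an action on $R$ commuting with Frobenius. Also $E=p$ in $R$, so $\Psi$ commutes with Frobenius. ∎

We let $\tilde g$ act on $M(T)^\vee$ by $\ell\mapsto\tilde g\circ\ell\circ\tilde g^{-1}$. An expression $\Xi=\sum_gc_g\tilde g$ with $c_g\in\mathfrak S$ then acts additively on $R$, on $M(T)$ and on $M(T)^\vee$. We call $\Xi$ *null* if it kills $R$. By (2), a null operator kills $M(T)$ and $M(T)^\vee$ whenever $T$ is crystalline over $K$.

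(iii) *The size of $\mathfrak t$*

For $x=\sum[x_i]p^i\in A_{\inf}$ and $s>0$, put $v_s(x)=\min_i(v(x_i)+is)$. This is multiplicative in $x$ [FF, §1.4] and piecewise affine in $s$. If $v_s(x)=is+y$ on an interval, then $v(x_i)=y$.

We have $v_s(\varphi x)=p\,v_{s/p}(x)$ and $v_s(E)=\min(s,e)$, and $v_s(\mathfrak t)$ is bounded in $s$. Iterating $\varphi(\mathfrak t)=E\mathfrak t$ therefore gives $v_s(\mathfrak t)=\sum_{j\ge1}\min(s,e/p^j)$. In particular,
$$v_s(\mathfrak t)=is+\frac e{d_{i+1}}\quad\text{for }\frac e{p^{i+1}}\le s\le\frac e{p^i},\qquad\text{and}\qquad v(\mathfrak t_i)=\frac e{d_{i+1}}.\tag{1}$$

**Lemma 1.2.** *Suppose $a\in\mathfrak S$, $v_p(a(0))\le\kappa$ and $\mathfrak ta\in(p^n,u^w)A_{\inf}$. Then*
$$d_n\,\frac wb\le p^\kappa\Big(1+\kappa\,\frac{p-1}p\Big)e.$$

*Proof.* This is trivial if $\kappa\ge n$. Otherwise put $i=n-1-\kappa$ and $s_0=e/p^{i+1}$. On a small interval to the right of $s_0$, write $v_s(a)=js+y$ with $y\geq 0$. Since $v_s(a)\le\kappa s$, we have $j\le\kappa$ and $y\le\kappa s_0$.

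By (1), the Teichmüller coefficient of $\mathfrak ta$ of index $i+j\le n-1$ has valuation $e/d_{i+1}+y$. But all coefficients of index less than $n$ of an element of $(p^n,u^w)$ have valuation at least $w/b$. So $w/b\le e/d_{n-\kappa}+\kappa e/p^{n-\kappa}$. Now multiply by $d_n$. ∎

### 2. The basic identity

Let $T_1$ be an $L$-lattice with $T_1/p^n\cong T_2/T_3$. Here $T_3\subset T_2$ are stable lattices in a semi-stable representation $V_2$ with weights in $\{0,1\}$. Put $V_1=T_1[1/p]$.

(i) *Removing the monodromy*

On $V_2\otimes B_{\rm st}=D_{\rm st}(V_2)\otimes B_{\rm st}$ consider $\nu=N\otimes t$. It commutes with Frobenius and monodromy. It preserves the filtration, because the filtration of $D_{\rm st}(V_2)$ has only two consecutive jumps. So $\nu$ is an endomorphism of $V_2$, and $g\nu=\varepsilon(g)\nu g$.

Comparing weights shows that $V_2/\ker\nu$ has only the weight $0$. Being semi-stable, it is unramified, hence trivial. So $G_K$ acts on $\nu V_2$ by $\varepsilon$, and $\nu^2=0$.

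Let $\mathfrak u=\log[\pi^\flat]\in B_{\rm st}$, so that $g\mathfrak u=\mathfrak u+c(g)t$, where $c$ is the Kummer cocycle of $\pi$. We normalize $N=-d/d\mathfrak u$. The formula
$$g\star x=(1-c(g)\nu)\,gx$$
defines a new action of $G_K$ on $V_2$. For $x\in D_{\rm st}(V_2)$, the element $x+\mathfrak uNx$ lies in $V_2\otimes B_{\rm cris}$ and is fixed by the new action. Thus $(V_2,\star)$ is crystalline, with weights in $\{0,1\}$.

Extend $\nu$ by zero to $V=V_1\oplus V_2$, and define $\star$ on $V$ by the same formula. For a lattice $U$ stable under the original action, put
$$U^-=U\cap\nu^{-1}U,\qquad U^+=U+\nu U.$$
These are stable under $\nu$, hence under $\star$. We regard them as $L$-lattices by means of $\star$.

(ii) *The identity*

Let $T\subset T_1\oplus T_2$ be the fiber product over $T_1/p^n\cong T_2/T_3$. Let $\beta:T\to T_2$ be the projection, and let $\alpha:T_3\to T$ be $x\mapsto(0,x)$.

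The map $\beta$ is onto, with kernel $p^nT_1$. For $(x_1,x_2)\in T$ we have $p^nx_2\in T_3$ and
$$(p^nx_1,0)=p^n(x_1,x_2)-\alpha(p^nx_2).$$
So $\ker\beta\subset p^nT+\alpha(T_3)$. Choose a linear section $\sigma$ of $\beta$. Since $T$ is free, there are linear maps $\delta:T\to T_3$ and $\eta:T\to T$ with $1=\sigma\beta+\alpha\delta+p^n\eta$.

Now $\beta:T^-\to T_2^-$, $\alpha:T_3^+\to T^+$ and the inclusion $j:T^-\to T^+$ are equivariant maps of $L$-lattices. View $\sigma,\delta,\eta$ as linear maps $T_2^-\to T^+$, $T^-\to T_3^+$, $T^-\to T^+$. Then $j=\sigma\beta+\alpha\delta+p^n\eta$, and therefore
$$\mathfrak t\,j^*=\beta^*\tilde\sigma+\tilde\delta\,\alpha^*+p^n\tilde\eta.\tag{2}$$

**Proposition 2.1.** *Let $\Xi,\Xi'$ be null operators, $x\in\Xi M(T^+)$ and $\ell\in\Xi'M(T^-)^\vee$. Then*
$$\mathfrak t\,\ell(j^*x)=p^n\,\ell(\tilde\eta x)\qquad\text{in }A_{\inf}/u^w.$$

*Proof.* The lattices $T_3^+$ and $T_2^-$ are crystalline over $K$, and null operators commute with equivariant maps. So $\alpha^*x=0$ and $\ell\circ\beta^*=0$. Apply (2). ∎

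**Lemma 2.2.** *$\Gamma$ acts trivially on the cokernel of the injection $j^*:D(T^+)\to D(T^-)$.*

*Proof.* Let $V^m\subset V^0\subset(V,\star)$ correspond to the multiplicative and connected parts of the $p$-divisible groups over $O_L$. Then $\nu V\subset V^m$ and $V^0\subset\ker\nu$.

For a lattice $U$ in $(V,\star)$, the module $D(U)$ is the direct sum of a multiplicative, a local-local and an étale part. These depend only on the corresponding graded pieces of $U$. The first is $((U\cap V^m)(-1))^\vee\otimes W$ and the last is $(U/U\cap V^0)^\vee\otimes W$, compatibly with $\Gamma$.

We have $T^+\cap V^?=(T^-\cap V^?)+\nu T$ for $?=m,0$. So the middle graded pieces of $T^-$ and $T^+$ agree. The multiplicative pieces differ by a quotient of $\nu T$, on which $G_K$ acts by $\varepsilon$. The étale pieces differ by a quotient of $T/(T\cap\ker\nu)$, on which $G_K$ acts trivially. The lemma follows. ∎

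## Chapter II. The reduction criteria

In sections 3 and 4 we keep the data of section 2. We take $L$ minimal such that $V_1$ is crystalline over $L$, and we assume $L\ne K$. Thus $\Gamma$ acts faithfully on $D(T_1)$. Since $(V_2,\star)$ is crystalline, the non-trivial constituents of $D(T^\pm)[1/p]$ are those of $D(T_1)[1/p]$.

### 3. Tame ramification

Suppose $p\nmid b$. Then $y_g=\theta(g)u$ for a faithful character $\theta:\Gamma\to W^\times$. The action of $\Gamma$ is a grading by $\mathbf Z/b$, in which $u$ has degree $1$ and $\varphi$ multiplies degrees by $p$. By Lemma 2.2, $j^*:D(T^+)\to D(T^-)$ is an isomorphism in non-zero degrees.

**Proposition 3.1.** *If $\theta^a$ occurs in $D(T_1)$ with $0<a<b$, then $d_n\min(a,b-a)\le be$.*

*Proof.* Take $w=\min(a,b-a)$. The projectors $b^{-1}\sum\theta(g)^{\mp a}\tilde g$ onto the degrees $\pm a$ are null. There are $x\in M(T^+)$ of degree $a$ and $\ell\in M(T^-)^\vee$ of degree $-a$ with $\ell(j^*x)$ a unit. Apply Proposition 2.1, and Lemma 1.2 with $\kappa=0$. ∎

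In one case Frobenius gives a better bound.

**Proposition 3.2.** *Suppose $p\equiv-1\pmod 6$, $b=6$, and only $1,\theta,\theta^{-1}$ occur in $D(T_1)$. Then $p^n-p^{n-2}\le6e$.*

*Proof.* Take $w=2$. Choose homogeneous bases of $M(T^+)$ and $M(T^-)$, of degrees $0$ and $\pm1$, such that $j^*$ matches the basis vectors of degrees $\pm1$. Let $P$ be the matrix of $\Phi$ on $M(T^+)$, let $Q$ be that of $\Psi$ on $M(T^-)$, and let $H$ be that of $\tilde\eta$. Since $\eta^\vee$ commutes with $\varphi$ and $\varphi(\mathfrak t)=E\mathfrak t$,
$$\varphi(H)=QHP.\tag{3}$$

Write these matrices in blocks indexed by degrees, the row index first. The block $P_{ac}$ is homogeneous of degree $-a-c$, and $Q_{ac}$ is homogeneous of degree $a+c$. As $u^2=0$, both are constant when $a+c=0$. The only other blocks which can be non-zero are $P_{0,-1},P_{-1,0},Q_{0,1},Q_{1,0}$, and these are multiples of $u$. The blocks $P_{\mp1,\pm1}$ are square, and by the choice of bases
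$$Q_{1,-1}P_{-1,1}=p,\qquad Q_{-1,1}P_{1,-1}=p.\tag{4}$$

Proposition 2.1 with $w=1$ gives $\mathfrak t\cdot1\equiv p^nH_{aa}\pmod u$ for $a=\pm1$. In particular $[\mathfrak t_i]\in uA_{\inf}$ for $i<n$. Since $A_{\inf}/u$ is $p$-torsion free, we get $H_{aa}\equiv[\mathfrak t_n]\cdot1\pmod{(p,u)}$.

From now on work in $O^\flat/u^2$. There $\varphi(H_{aa})=\tau\cdot1$ for $a=\pm1$, where $\tau=\mathfrak t_n^p$. By (1), $v(\tau)=e/d_n$. We claim that
$$v(\tau)\ge(1+1/p)\,v(u).$$
This is the assertion, since $v(u)=1/6$. To prove it we may assume $\tau\neq0$ in $O^\flat/u^2$. Two diagonal blocks of (3) read
$$\tau\cdot1=(QH)_{1,-1}\,P_{-1,1},\qquad \tau\cdot1=Q_{-1,1}\,(H_{1,1}P_{1,-1}+H_{1,0}P_{0,-1}).$$
Hence the constant square matrices $P_{-1,1}$ and $Q_{-1,1}$ are invertible modulo $p$. By (4), $Q_{1,-1}$ and $P_{1,-1}$ vanish modulo $p$. So
$$\tau\cdot1=Q_{-1,1}H_{1,0}P_{0,-1},\qquad\text{with }P_{0,-1}\text{ divisible by }u.$$
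Moreover, the whole row of $Q$ of index $1$ is now divisible by $u$. By (3), $\varphi(H_{1,0})\equiv0\pmod u$. So the entries of $H_{1,0}$ have valuation at least $v(u)/p$, which proves the claim. ∎

### 4. Wild ramification

Suppose $p\mid b$. In place of projectors we use divided differences.

Let $Z=\Gamma_m$, with $m\geq1$, be the last non-trivial ramification group in the lower numbering. Put $i(g)=v_L(g\varpi-\varpi)$. Then $i(z)=m+1$ for $1\neq z\in Z$. Outside $Z$ we have $1\le i(g)\le m$, and $i(g)$ depends only on the coset $gZ$. The map $a=a_{m+1}:Z\to k$ is an injective homomorphism.

For $g\ne g'$, the Teichmüller digits of $g\varpi$ and $g'\varpi$ first differ in position $i(g^{-1}g')$. Hence
$$y_g-y_{g'}=u^{i(g^{-1}g')}\cdot(\text{unit of }\mathfrak S).\tag{5}$$

**Lemma 4.1.** *Let $1\le h\le p-1$ and $w=hb/p$. There is a null operator $\Xi=\sum c_g\tilde g$ such that $\xi=\sum c_g(0)g$ lies in $W[Z]$ and has the following property. For each non-trivial character $\chi:Z\to\mu_p$, the element $\chi(\xi)$ has valuation exactly $h$ in the discrete valuation ring $W[\zeta_p]$.*

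*Proof.* Put $r=h|Z|/p$. Choose a subset $\Sigma\subset\Gamma$ with $r+1$ elements in $Z$ and $r$ elements in each other coset of $Z$. For $g\in\Sigma$ put
$$\Pi_g=\prod_{g'\in\Sigma,\ g'\ne g}(y_g-y_{g'}).$$
Let $I$ be the sum of the values of $i$ over the non-trivial cosets. By (5), $\Pi_g$ is a unit times a power of $u$. For $g\in Z$ the exponent is
$$d=r(I+m+1).$$
For $g\notin Z$ it is $rI+i(g^{-1})+(r-1)(m+1)$, which is less than $d$. So $c_g=u^d/\Pi_g$ lies in $\mathfrak S$, and $c_g(0)=0$ for $g\notin Z$. Put $c_g=0$ for $g\notin\Sigma$.

For $F\in\mathfrak S$, the divided difference $\sum_{g\in\Sigma}F(y_g)/\Pi_g$ lies in $\mathfrak S$. Indeed, for $F=u^l$ it is zero or a complete symmetric polynomial in the $y_g$. Since $d\ge r[\Gamma:Z]=w$, the operator $\Xi$ is null.

For $g\notin Z$, the leading coefficient of $y_z-y_g$ does not depend on $z\in Z$. Hence $\chi(\xi)$ is a unit times $\partial\chi$, where for a function $F$ on $Z$ we put
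$$\partial F=\sum_{z\in\Sigma\cap Z}\ \frac{F(z)}{\prod_{z'\in\Sigma\cap Z,\ z'\ne z}([a(z)]-[a(z')])}.$$

Write $\chi=\zeta_p^\psi$ with $\psi:Z\to\{0,\dots,p-1\}$, and put $\lambda=\zeta_p-1$. Then
$$\partial\chi=\sum_{l=0}^{p-1}\lambda^l\,\partial\binom\psi l.$$
The term $l=0$ vanishes. Modulo $p$, the function $\psi$ is a non-zero multiple of the additive polynomial $\prod_{z'\in\ker\chi}(a(z)-a(z'))$. So $\binom\psi l$ is, modulo $p$, a polynomial in $a(z)$ of degree exactly $l|Z|/p$. Now $\partial$ is a divided difference of order $r$. Therefore $\partial\binom\psi l$ is divisible by $p$ for $0<l<h$, and is a unit for $l=h$. As $p\lambda$ has valuation $p>h$, the lemma follows. ∎

**Proposition 4.2.** *We have $d_n\le5e$ if $p\ge5$, $d_n\le15e$ if $p=3$, and $d_n\le40e$ if $p=2$.*

*Proof.* Let $(h,\kappa)$ be $((p-3)/2,\,0)$ if $p\ge5$, $(1,1)$ if $p=3$, and $(1,3)$ if $p=2$. In every case
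$$2h+1<(\kappa+1)(p-1).$$
Take $w$, $\Xi$ and $\xi$ from Lemma 4.1, and put $\xi'=\sum c_g(0)g^{-1}$.

Some non-trivial character $\chi$ of $Z$ occurs in $D(T^-)$ after extension of scalars. Let $\Lambda\subset D(T^-)$ be the submodule killed by the kernel of $\chi:W[Z]\to W[\zeta_p]$. It is non-zero, saturated, and free over $W[\zeta_p]$. Let $y$ be a basis vector, and choose $z\in Z$ with $\chi(z)=\zeta_p$. By Lemma 2.2, $\lambda y=(z-1)y$ equals $j^*x_0$ for some $x_0\in D(T^+)$. Then
$$\xi'j^*\xi x_0=\chi^{-1}(\xi)\,\chi(\xi)\,\lambda y$$
is a unit of $W[\zeta_p]$ times $\lambda^{2h+1}y$. It is therefore not in $p^{\kappa+1}D(T^-)$. Choose $\ell_0\in D(T^-)^\vee$ whose value on it has $p$-adic valuation at most $\kappa$.

Lift $x_0$ and $\ell_0$ to $M(T^+)$ and $M(T^-)^\vee$, and apply $\Xi$ to the lifts to obtain $x$ and $\ell$. The constant term of $\ell(j^*x)$ is $\ell_0(\xi'j^*\xi x_0)$. Proposition 2.1 and Lemma 1.2 now give
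$$d_n\,\frac hp\le p^\kappa\Big(1+\kappa\frac{p-1}p\Big)e.$$
These are the stated bounds, since $h/p\ge1/5$ for $p\ge5$. ∎

### 5. Proof of Theorem A

We may replace $K$ by $\widehat{K^{\rm ur}}$. This does not affect semi-stability of $A$. It does not affect finite flatness either, because the maximal model of [R1] descends.

(i) *Semi-stable reduction*

If $A$ is semi-stable, then so is $T_p(A)[1/p]$, and hence $A[p^n]$ is torsion semi-stable.

Conversely, suppose $A[p^n]$ is torsion semi-stable. Choose a finite Galois extension $L'/K$ over which $A$ is semi-stable. Let $G$ be the Raynaud extension over $O_{L'}$, and put $T_1=T_p(G)$. This is a saturated, $G_K$-stable submodule of $T_p(A)$, and it is crystalline over $L'$ [Gr]. So $T_1/p^n$ is a submodule of $A[p^n]$, and is again torsion semi-stable.

Let $L\subset L'$ be minimal such that $T_1$ is crystalline over $L$, and suppose $L\ne K$. We show that $(*)$ fails.

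If $p\mid b$, Proposition 4.2 applies. For $p\le3$ it contradicts $(*)$ directly. For $p\ge5$ it gives $d_n\le5e$, and then
$$p^n-p^{n-1}\le p^n-p^{n-2}=d_n(1+1/p)\le6e.\tag{6}$$

Suppose $p\nmid b$. The action of $\mathrm{Gal}(L'/K)$ on the Dieudonné module of $G_k$ comes from automorphisms of the semi-Abelian variety $G_k$, so its traces are integers. Hence, if one character of order $l>1$ occurs in $D(T_1)$, then all characters of order $l$ occur.

If $l\ne6$, there is a fraction with exact denominator $l$ in $[1/5,1/2]$. For $l\le5$ take $1/l$. For $l\ge7$ take the numerator $(l-1)/2$, $l/2-1$ or $l/2-2$, according as $l$ is odd, $l\equiv0$ or $l\equiv2\pmod4$. Proposition 3.1 then gives $d_n\le5e$, which contradicts $(*)$ as before.

In the remaining case all non-trivial characters which occur have order $6$. Then $b=6$ and $p\ge5$. Condition $(*)$ is contradicted by Proposition 3.1 if $p\equiv1\pmod3$, and by Proposition 3.2 if $p\equiv2\pmod3$.

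Thus $L=K$. So $\mathrm{Gal}(L'/K)$ acts trivially on the Dieudonné module of $G_k$, and therefore on $G_k$. For a prime $l\neq p$, it follows that $G_K$ acts trivially on $V_l(G)\subset V_l(A)$. By Grothendieck's orthogonality theorem, a polarization identifies $V_l(A)/V_l(G)$ with the twisted dual of the toric part of $V_l(G)$, so $G_K$ acts trivially on this quotient too. Hence $G_K$ acts unipotently on $V_l(A)$, and $A$ is semi-stable [Gr]. This proves i).

(ii) *Finite flat torsion*

Let $K_\infty$ be obtained by adjoining to $K$ a compatible system of $p$-power roots of $\pi$. We use the following theorem ([Br2, Thm. 3.4.3]; [Km] for $p=2$).

**(FF)** *A $G_{K_\infty}$-equivariant map between finite flat $G_K$-modules is $G_K$-equivariant.*

By i) we may assume $A$ is semi-stable. Let $Y$ be its period lattice and $X$ the character group of its toric part. Let $\nu$ be the composition
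$$T_p(A)\twoheadrightarrow Y\otimes\mathbf Z_p\to\mathrm{Hom}(X,\mathbf Z_p(1))\hookrightarrow T_p(A),$$
in which the middle map is the monodromy pairing and the last map is a split injection of $\mathbf Z_p$-modules.

By [R2, §4], $T_p(A)$ has the same underlying module as the Tate module $T'$ of a 1-motive with good reduction, and the two actions of $g$ differ by the factor $1+c(g)\nu$. If $p^n\mid\nu$, then $A[p^n]=T'/p^n$ is finite flat.

Conversely, suppose $A[p^n]$ is finite flat. The identity $A[p^n]\to T'/p^n$ is $G_{K_\infty}$-equivariant, hence $G_K$-equivariant by (FF). Since $\pi$ is not a $p$-th power, some $c(g)$ is a unit. So $p^n\mid\nu$. ∎

### 6. Proof of Theorem B

Again we may assume $k$ algebraically closed. Let $L=K(\varpi)$ with $\varpi^6=\pi$. The curves $C_\pm:y^2=x^3+\pi^{\pm1}$ have $j$-invariant $0$ and discriminant of valuation $\pm2$, so their reduction is additive. They are the twists of $C_0:y^2=x^3+1$ by the two isomorphisms $\Gamma\cong\mu_6=\mathrm{Aut}(C_0)$.

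The Breuil–Kisin ring of $K$ is $\mathfrak S_K=W[[u^6]]$. Write $E=pU+U'u^{6e}$ with $U,U'\in\mathfrak S_K^\times$.

Let $J$ be a $p^n$-torsion $G_K$-module which is finite flat over $L$. Suppose the contravariant étale $\varphi$-module of $J|_{G_{K_\infty}}$ is $\mathfrak N[1/u^6]$, for a finitely generated $\mathfrak S_K$-submodule $\mathfrak N$ with
$$\varphi(\mathfrak N)\subset\mathfrak N,\qquad E\,\mathfrak N\subset\mathfrak S_K\,\varphi(\mathfrak N).\tag{7}$$
We claim that $J$ is finite flat over $K$. By [Ki, Thm. 2.3.5], there is a finite flat $G_K$-module $J'$ and a $G_{K_\infty}$-isomorphism $J'\cong J$. By (FF) over $L$, this isomorphism is $G_L$-equivariant. Since $G_L$ and $G_{K_\infty}$ generate $G_K$, the claim follows. It remains to construct $\mathfrak N$.

(i) *The case $p\equiv1\pmod3$*

Here $6e\ge d_n$. Complex multiplication splits $C_\pm[p^n]$ as $J_\pm\oplus J_\pm^D$, where $J_\pm$ is the twist of the étale part of $C_0[p^n]$ and $D$ denotes the Cartier dual. The modules $J_\pm$ are $\mathbf Z/p^n$ with $G_K$ acting by the two faithful characters of $\Gamma$. One of them has étale $\varphi$-module $u\,\mathfrak S_K[1/u^6]/p^n$.

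Let $\mathfrak N$ be generated by $x_i=p^iu^{p^{n-1-i}}$ for $0\le i<n$, and put $x_n=0$. Then
$$\varphi(x_i)=u^{d_{n-i}}x_i,\qquad Ex_i=U\varphi(x_{i+1})+U'u^{6e-d_{n-i}}\varphi(x_i).$$
The exponents of $u$ here are non-negative multiples of $6$, so (7) holds. Thus this module and its Cartier dual are finite flat.

(ii) *The case $p\equiv2\pmod3$*

Here $6e\ge p^n-p^{n-2}$. This implies $6e\ge p+1$, also for $n=1$, since $6\mid p+1$.

The Breuil–Kisin module of $C_0$ over $O_K$ is the sum of two eigenlines for $\mu_6$, which $\varphi$ interchanges. After multiplying $E$ by a unit, it has a basis with $\varphi(e_0)=e_1$ and $\varphi(e_1)=Ee_0$. The étale $\varphi$-modules of $C_\pm[p^n]$ are, in some order, the $\mathfrak S_K[1/u^6]/p^n$-spans of $\{ue_0,u^{-1}e_1\}$ and of $\{u^{-1}e_0,ue_1\}$. Put
$$(c_0,\dots,c_{2n-1})=(p^{n-1},\dots,p,1,-1,-p,\dots,-p^{n-1}).$$
Put $f_i=p^{\lfloor i/2\rfloor}e_{i\bmod2}$, so that $f_{2n}=0$. Let $\mathfrak N$ be generated by the $u^{c_i}f_i$. As $c_{i+1}\equiv-c_i\equiv pc_i\pmod6$, it spans one of these two modules.

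For $i$ even we have $\varphi(f_i)=f_{i+1}$ and $Ef_i=\varphi(f_{i+1})$. For $i$ odd we have
$$\varphi(f_i)=Uf_{i+1}+U'u^{6e}f_{i-1},\qquad Ef_i=U\varphi(f_{i+1})+U'u^{6e}\varphi(f_{i-1}).$$
So (7) follows from the inequalities
$$pc_i\ge c_{i+1},\qquad c_i\ge pc_{i+1},\qquad c_{i-1}-pc_i\le6e,\qquad pc_{i-1}-c_i\le6e.$$
The first two are clear. In the last two, the left side is $0$, or $p+1$, or $p^{l+1}-p^{l-1}$ with $1\le l\le n-1$. This proves Theorem B. ∎

**Remark 6.1.** For any $p$ with $p^n\ge3$, let $K$ be the maximal "real" subfield of $\widehat{\mathbf Q_p^{\rm ur}}(\mu_{p^n})$, that is, the fixed field of $\zeta\mapsto\zeta^{-1}$. Then $2e=d_n$, and $\varepsilon\bmod p^n$ is a ramified quadratic character $\chi$. The canonical lift of an ordinary elliptic curve has $p^n$-torsion $1\oplus\chi$. So does its twist by $\chi$, which has additive reduction. Hence the constants $15$ and $40$ in $(*)$ cannot be replaced by anything less than $2$.

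### 7. Imperfect residue fields

**Corollary 7.1.** *Let $K$ be a complete discretely valued field of characteristic $0$ with any residue field of characteristic $p$, and assume $(*)$. Suppose $A[p^n]$ is finite flat, or is a subquotient of $B[p^m]$ for a semi-stable Abelian variety $B$. Then $A$ is semi-stable.*

*Proof.* We pass to a suitable residual perfection, as in Borger [Bg]. We may assume $k$ separably closed. Let $L/K$ be the minimal extension over which $A$ is semi-stable, and suppose $L\ne K$. It suffices to find a complete extension $K'/K$ with ramification index $1$ and algebraically closed residue field which does not contain $L$. Indeed, $A_{K'}$ is then not semi-stable, contrary to Theorem A.

Extensions with the first two properties are obtained by adjoining $p$-power roots of lifts of a $p$-basis and completing. If $e(L/K)>1$, any of them will do.

Otherwise $L/K$ is a $p$-extension, and it contains a subextension of degree $p$ with inseparable residue extension. This is defined by a polynomial $F(X)=X^p-a+\pi F_1(X)$ over $O_K$, with $\deg F_1<p$ and $\bar a\notin k^p$. Let $y^p=a+\pi c$ with $c\in\{0,1\}$. Then $F(y)=\pi(c+F_1(y))$, and the residue of $F_1(y)$ does not depend on $c$. So we can choose $c$ such that $F(y)$ is a uniformizer of $K(y)$. Take $K'\supset K(y)$. Then $F(X+y)$ is Eisenstein over $K'$, so $L\not\subset K'$. ∎
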